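\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the splitting formula at the resonances of nearly integrable Hamiltonian systems with one and a half degrees of freedom}
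\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Guardia's asymptotic formula for the exponentially small splitting of separatrices at a resonance of an analytic, nearly integrable Hamiltonian system. The invariant manifolds are compared along one complex path. Near the singularity of the separatrix, a boundary value problem for single trajectories gives the manifolds, the inner solutions and the matching. Over the path, the difference of the generating functions is a holomorphic function on a long cylinder, and one estimate yields both the existence of the Stokes constant and the formula. We also correct a sign in the original statement.
\end{abstract}

\section{Introduction}

This paper is concerned with real-analytic Hamiltonians
\begin{equation}\label{eq:h}
h(x,I,\tau;\de)=h_0(I)+\de h_1(x,I,\tau;\de),\qquad (x,\tau)\in\TT^2,\quad 0<\de\ll1,
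\end{equation}
where $\TT=\RR/2\pi\ZZ$ and $h_1$ is a trigonometric polynomial in $x$. Near an action at which $h_0'$ is rational, the perturbation typically creates a hyperbolic periodic orbit. Its stable and unstable manifolds are exponentially close to each other \cite{Nei84}, and the problem is to find the leading term of their splitting.

Melnikov's method gives this term if the oscillating part of the perturbation is made artificially small (see, for instance, \cite{DS97}). Without such an assumption, the leading coefficient is a Stokes constant of a system with no small parameter, the \emph{inner system}. This was discovered by Lazutkin for the standard map \cite{Laz84,Gel99}. Forced pendula were studied in \cite{Gel97,Tre97,OSS03,GOS10}, a general inner equation in \cite{Bal06}, and a general class of rapidly forced systems in \cite{BFGS12}. Guardia \cite{Gua12} obtained the formula for \eqref{eq:h} by indicating how to adapt \cite{Bal06} and \cite{BFGS12}. That proof, the only one we know in this generality, continues the manifolds through a chain of complex domains, changing parameterization twice. It then solves the inner equation, analyses the difference of its solutions, and matches both the manifolds and a straightening change of variables with their inner counterparts.

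Here we prove the theorem under the same hypotheses and with the same error term. We use only the local stable manifold theorem and elementary analysis. Three observations shorten the argument.
\begin{enumerate}
\item Near the singularity we prescribe the \emph{final} position and the \emph{initial} energy of a trajectory. The manifolds then come out as graphs, and the logarithmic drift in time never has to be tracked. The inner system is the case $\eps=0$ of this problem, so matching is the stability of a fixed point (Lemma~\ref{lem:bvp}).
\item The mean energy on both manifolds is fixed by the action of the periodic orbit. This turns a crude bound on the manifolds into the precise phase which produces the power of $\eps$ (Lemma~\ref{lem:beta}).
\item The difference of the inner solutions needs no theory of its own. The estimate for $\eps>0$ and Cauchy's criterion show that the Stokes constant exists (Section~\ref{sec:end}).
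\end{enumerate}

Several ingredients are borrowed. The inner system, and the comparison with it at a distance $\eps|\ln\eps|$ from the singularity, go back to Lazutkin. The linear equation for the difference of two generating functions, and its straightening, are due to Sauzin and to Lochak, Marco and Sauzin \cite{Sau01,LMS03}. Our path is a one-dimensional version of the domains used in \cite{BFGS12} to avoid turning points. For the pendulum, Gulkanov \cite{Gul26} has recently straightened the linear equation on a segment of imaginary time, while relying on \cite{Bal06,BFGS12} for part of the periodic problem. Obtaining a contraction from Cauchy's inequality is a device of Earle and Hamilton \cite{EH70}. Our use of a complex structure on a cylinder resembles the construction of Fatou coordinates in \cite{Shi00}.

Section~\ref{sec:results} contains the hypotheses, the results for the $0:1$ resonance and an example. Section~\ref{sec:general} treats the other resonances. The proofs are in Section~\ref{sec:proof}.

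\section{Results for the $0:1$ resonance}\label{sec:results}

\subsection{The rescaled system}

Suppose that $h_0(I)=h_{02}I^2/2+g(I)$ with $h_{02}>0$ and $g=\OO(I^3)$. Put $\eps=\sqrt{h_{02}\de}$, $I=\eps y/h_{02}$ and $\tau=t/\eps$. In the time $t$ the Hamiltonian is the case $\mu=1$ of
\begin{equation}\label{eq:H}
H=H_0(x,y)+\mu\left(F(x,\tau)+\eps^{-2}G(\eps y)+R(x,\eps y,\tau;\eps)\right),\qquad H_0=\frac{y^2}2+V(x).
\end{equation}
With $\langle\cdot\rangle$ denoting the mean in $\tau$, the terms are
\begin{gather*}
V=\langle h_1(x,0,\cdot\,;0)\rangle,\qquad F=h_1(x,0,\tau;0)-V,\qquad G(I)=h_{02}\,g(I/h_{02})=g_3I^3+\OO(I^4),\\
R(x,I,\tau;\eps)=h_1(x,I/h_{02},\tau;\eps^2/h_{02})-h_1(x,0,\tau;0).
\end{gather*}

\subsection{Hypotheses}

The hypotheses are those of \cite{Gua12}.
\begin{description}
\item[HP1] The functions $h_0$ and $h_1$ are real-analytic for $(x,\tau)\in\TT^2$ and $(I,\de)$ near $(0,0)$, and $h_{02}>0$.
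\item[HP2] As a function of $x$, $h_1$ is a trigonometric polynomial of degree $M>0$.
\item[HP3] The degree of $V$ is also $M$.
\item[HP4] $V(x)=-\lambda^2x^2/2+\OO(x^3)$ for some $\lambda>0$.
\item[HP5] The saddle $(0,0)$ of $H_0$ has a homoclinic orbit $\gamma(u)=(q_0(u),p_0(u))$ in $\TT\times\RR$.
\item[HP6] For some $a>0$, $\gamma$ is holomorphic in $|\Im u|<a$, and its singularities on the boundary of this strip are exactly $\pm ia$.
\end{description}
We shall see in Lemma~\ref{lem:sing} that, as $u\to ia$,
\[
q_0(u)=C_+\ln(u-ia)+q_*+o(1),\qquad C_+=\pm 2i/M,
\]
where $q_*\in\CC$ and $\arg(u-ia)\in(-3\pi/2,\pi/2)$. Thus $p_0(u)\sim C_+/(u-ia)$.

\subsection{Main results}

\begin{theorem}\label{th:po}
Assume \textbf{HP1} and \textbf{HP4}, and fix $\mu$. For small $\eps>0$, the system \eqref{eq:H} has a hyperbolic periodic orbit of period $2\pi\eps$ with $x_p=\OO(\mu\eps^2)$ and $y_p=\OO(\mu\eps)$.
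\end{theorem}

This orbit is a saddle of the period map. Consider the arcs of its two invariant curves which follow $\gamma$. A \emph{lobe} is the region that they enclose between two consecutive intersection points.

\begin{theorem}\label{th:main}
Assume \textbf{HP1}--\textbf{HP6}, and put
\[
b=2g_3C_+,\qquad C(\mu)=-2g_3q_*\,\mu .
\]
There is an entire function $f$ with the following property. For every fixed $\mu\in\RR$ and all small $\eps>0$, the area of the lobes is
\begin{equation}\label{eq:main}
\AAA=4|\mu|\,\eps^{-1}e^{-\frac a\eps+\mu\Im b\,\ln\eps}\left(\left|f(\mu)e^{iC(\mu)}\right|+\OO\left(\frac1{|\ln\eps|}\right)\right).
\end{equation}
If $\mu f(\mu)\ne0$, the two arcs intersect transversally.
\end{theorem}

Taking $\mu=1$ and undoing the rescaling, which multiplies areas by $\eps/h_{02}$, we obtain the result for \eqref{eq:h}.

\begin{corollary}\label{cor:orig}
Under \textbf{HP1}--\textbf{HP6} and for small $\de>0$, the system \eqref{eq:h} has a hyperbolic periodic orbit with $x_p,I_p=\OO(\de)$, whose lobes have area
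\[
4h_{02}^{-1}(h_{02}\de)^{\Im b/2}\,e^{-a/\sqrt{h_{02}\de}}\left(\left|f(1)e^{iC(1)}\right|+\OO\left(\frac1{|\ln\de|}\right)\right).
\]
\end{corollary}

\subsubsection{Remarks on the statement}

Theorem~\ref{th:main} is \cite[Theorem 2.5]{Gua12} with one correction. The exponent printed there contains $\mu\Im b\,\ln(1/\eps)$. The estimates from which it is deduced, \cite[Theorem 4.8 and Corollary 4.9]{Gua12}, contain $\mu\Im b\,\ln\eps$, as does \eqref{eq:main}. The example below shows that the printed sign cannot be kept.

As in \cite{Gua12}, $\mu f(\mu)$ is the first Stokes constant of the inner system; it is given by \eqref{eq:stokes}. It may vanish, and then \eqref{eq:main} is an upper bound.

\subsection{An example}\label{sec:example}

Let $h=I^2/2+\eta I^3+\de(1+\sin\tau)(\cos x-1)$ and $q_0(u)=4\arctan e^u$. Then $a=\pi/2$, $C_+=-2i$, $q_*=2\pi+2i\ln2$ and $b=-4i\eta$, so that
\[
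\AAA=4|\mu|\,\eps^{-1}(2/\eps)^{4\mu\eta}e^{-\pi/(2\eps)}\left(|f(\mu)|+\OO(1/|\ln\eps|)\right).
\]
We check in Remark~\ref{rem:f0} that $f(0)=-2\pi i$. Hence, for $\eta>0$ and small fixed $\mu>0$, the power of $\eps$ is exactly $-1-4\mu\eta$, and not $-1+4\mu\eta$.

\section{Results for a general resonance}\label{sec:general}

Suppose that $h_0'(0)=n/m$ in lowest terms, with $m\ge1$, and that $h_{02}=h_0''(0)>0$. The substitution $x=\tilde x+n\tilde\tau$, $\tau=m\tilde\tau$ gives the Hamiltonian
\[
mh_0(I)-nI+m\de\,h_1(\tilde x+n\tilde\tau,I,m\tilde\tau;\de).
\]
It has a $0:1$ resonance, with $mh_{02}$ and $m\de$ in place of $h_{02}$ and $\de$. If it satisfies \textbf{HP1}--\textbf{HP6}, Corollary~\ref{cor:orig} gives lobes of area
\[
\frac4{mh_{02}}\,\eps^{\Im b}e^{-a/\eps}\left(\left|f(1)e^{iC(1)}\right|+\OO\left(\frac1{|\ln\de|}\right)\right),\qquad \eps=m\sqrt{h_{02}\de},
\]
where $a$, $b$, $f$ and $C$ belong to the transformed Hamiltonian.

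\section{Proof of Theorems \ref{th:po} and \ref{th:main}}\label{sec:proof}

\subsection{Notation and the singularity of the separatrix}

Fix $\mu_0>0$ and a small $\sigma>0$. We let $\mu$ range over the complex disc $|\mu|<\mu_0$, and $\tau$ over $\TT_\sigma=\{\tau\in\CC/2\pi\ZZ:|\Im\tau|<\sigma\}$. Fourier coefficients in $\tau$ are marked by a superscript $[k]$. A large constant $\kappa$ will be fixed in Section~\ref{sec:end}, and $\eps$ is small depending on $\kappa$. Implicit constants do not depend on $\eps$, $\mu$, $\tau$, nor, before Section~\ref{sec:end}, on $\kappa$. Constructions are written for the unstable manifold; for the stable one, reverse the direction of time.

We write $\zeta=u-ia$ and $w=\zeta^{1/M}$, with $\arg\zeta\in(-3\pi/2,\pi/2)$.

\begin{lemma}\label{lem:sing}
There are a sign $\nu$ and a function $Q$, holomorphic at $0$, such that for small $\zeta$
\begin{equation}\label{eq:q0}
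q_0(u)=C_+\ln\zeta+Q(w),\qquad C_+=2i\nu/M.
\end{equation}
Moreover, for some $r_0>0$, $\gamma$ is holomorphic in
\[
D^u=\{|\Im u|<a\}\cup\{\Re u<0,\ |\Im u|<a+r_0\},
\]
and it tends uniformly to the saddle as $\Re u\to-\infty$.
\end{lemma}

\begin{proof}
Suppose that $\Im q_0$ were bounded along a sequence in the strip tending to $ia$. Then so would be $p_0^2=-2V(q_0)$, and the local existence theorem would continue $\gamma$ to $ia$. Hence $Z=e^{-i\nu q_0/2}\to0$ as $u\to ia$, for one choice of $\nu$. By \textbf{HP3}, $Z^Mp_0$ is a holomorphic function of $Z$ which is nonzero at $0$. Integrating $du=dq_0/p_0=2i\nu\,dZ/(Zp_0)$ shows that the same holds for $\zeta/Z^M$. So $Z$ is a holomorphic function of $w$ with a simple zero, and $q_0=2i\nu\ln Z$ gives \eqref{eq:q0}.

Near the saddle, $q_0$ solves a scalar analytic equation $\dot q=\lambda q+\OO(q^2)$. Thus, in a left half-plane, $\gamma$ is a convergent power series in $e^{\lambda u}$. The last assertion follows from this, \eqref{eq:q0}, \textbf{HP6} and compactness.
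\end{proof}

In particular, $q_*=Q(0)$, and
\begin{equation}\label{eq:holw}
\zeta p_0=C_++wQ'(w)/M,\qquad \zeta^2e^{ikq_0}=w^{2(M-\nu k)}e^{ikQ(w)}\quad(|k|\le M)
\end{equation}
are holomorphic functions of $w$.

\subsection{The periodic orbit}

Let $\hat F$ be the primitive of $F$ in $\tau$ with zero mean. Denote the old momentum by $\tilde y$, and define a new one by $\tilde y=y-\eps\mu\hat F_x(x,\tau)$. This shear preserves areas, and the new Hamiltonian is
\begin{equation}\label{eq:HH}
\HH=\frac{\tilde y^2}2+V(x)+\mu\eps^{-2}G(\eps\tilde y)+\mu R(x,\eps\tilde y,\tau;\eps)=:H_0(x,y)+P .
\end{equation}
Put $N=|y|+e^{M|\Im x|/2}$, so that trigonometric polynomials of degree at most $M$ are $\OO(N^2)$. Let $\alpha=R_I(x,0,\tau;0)-\hat F_x$. Where $\eps N$ is small, Taylor's formula and Cauchy's inequality give
\begin{equation}\label{eq:P}
P=\eps\mu(g_3y^3+\alpha y)+\OO(\eps^2N^4),\qquad P_y=\eps\mu(3g_3y^2+\alpha)+\OO(\eps^2N^3).
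\end{equation}

In the coordinates $X_\pm=y\pm\lambda x$ the equations are $\dot X_\pm=\pm\lambda X_\pm+n_\pm(X,\tau)$. Here $n_\pm$ is a fixed function of order $|X|^2$ plus a holomorphic term of order $\eps$. We use Perron's proof of the stable manifold theorem \cite[Chapter 13]{CL55}. Solutions which stay in a small ball for $t\le0$ are the fixed points of
\[
X_+(t)=e^{\lambda t}X_+(0)+\int_0^te^{\lambda(t-t')}n_+\,dt',\qquad X_-(t)=\int_{-\infty}^te^{-\lambda(t-t')}n_-\,dt' .
\]
This is a contraction in the supremum norm, whatever the frequency of the forcing. The analogous equations on the whole line give a periodic orbit $(x_p,y_p)=\OO(\eps)$. It is hyperbolic, since its variational equation is $\OO(\eps)$-close to that of the saddle. Its local unstable manifold is a graph
\[
W^u_\loc=\{X_-=\phi(X_+,\tau),\ |X_+|<\rho_0\},
\]
where $\rho_0$ is independent of $\eps$ and $\phi$ is $\OO(\eps)$-close to its value for $P=0$. All these objects are holomorphic in their arguments and in $\mu$, and real for real data. The forward orbits of $W^u_\loc$ form the complex unstable manifold $W^u$.

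By \eqref{eq:P}, $\dot x_p=\OO(\eps)$ and $\dot y_p=\lambda^2x_p+\OO(\eps^2)$. The first relation shows that $x_p$ varies by $\OO(\eps^2)$ over a period, and the second that its mean is $\OO(\eps^2)$. The orbit vanishes for $\mu=0$, so Schwarz's lemma supplies the factor $\mu$. Only \textbf{HP1} and \textbf{HP4} are needed near the origin, and Theorem~\ref{th:po} follows. We also record that, along this orbit,
\begin{equation}\label{eq:action}
y_p\dot x_p-\HH=\OO(\eps^2).
\end{equation}

\subsection{The system close to the singularity}

Near $u=ia$ we use the coordinates $(z,E)$ given by
\[
\zeta=\eps z,\qquad x=q_0(u),\qquad \zeta y=\sqrt{(\zeta p_0)^2+2E},
\]
with the root close to $C_+$. Thus $E=\zeta^2H_0$. A prime will denote $d/d\tau$.

\begin{lemma}\label{lem:form}
In these coordinates
\begin{equation}\label{eq:inner}
z'=1+A,\qquad (z^{-2}E)'=z^{-4}B,\qquad \eps^2\HH=z^{-2}J.
\end{equation}
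Here $A$, $B$, $J$ are functions of $(w,1/z,E,\tau,\mu)$ which do not depend on $\eps$. They are holomorphic and bounded for $|w|,|1/z|,|E|<2\rho$, for some $\rho\in(0,1/8)$, and $A=\OO(|E|+1/|z|)$.
\end{lemma}

\begin{proof}
We have $\eps=w^M/z$, $\zeta\tilde y=\zeta y-\mu z^{-1}\zeta^2\hat F_x$ and $\eps\tilde y=\zeta\tilde y/z$. Multiply \eqref{eq:HH} by $\zeta^2$ and use \eqref{eq:holw}, $G=\OO(I^3)$ and $R(x,0,\tau;0)=0$. We find that $\zeta^2P$, $\zeta^2P_x$ and $\zeta P_y$ are holomorphic in $(w,1/z,E,\tau,\mu)$ and vanish for $1/z=0$. The lemma now follows from
\[
z'=\frac{\zeta y+\zeta P_y}{\zeta p_0},\qquad
(z^{-2}E)'=\eps^3\dot H_0=z^{-3}\left(\zeta^2V_x\cdot\zeta P_y-\zeta y\cdot\zeta^2P_x\right)
\]
and $J=E+\zeta^2P$.
\end{proof}

The parameter $\eps$ enters \eqref{eq:inner} only through $w=(\eps z)^{1/M}$, so we may take $\eps=0$. This is the \emph{inner system}. Up to the shear and the change $x=q_*+C_+\ln z$, its Hamiltonian is
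\[
I^2/2+\mu G(I)+W(I,\tau)e^{i\nu Mx},
\]
where $W$ is the coefficient of $e^{i\nu Mx}$ in $V+\mu F+\mu R|_{\eps=0}$.

Fix $0<r<\min(a,r_0)$ so small that $(2r)^{1/M}<\rho$ and that, for $0<|\zeta|\le2r$, formula \eqref{eq:q0} holds and $p_0\ne0$. Let
\[
\eps\ge0,\quad \ell\ge\kappa,\quad T>0,\quad \eps\ell\le r/4,\quad \eps T\le r,\quad |z_0+i\ell|<1 .
\]
Let $e$ be holomorphic in the disc $|z-z_0+T|<T/8$, with $|e|\le c_0(\ell+T)^{-3}$. We seek a solution $(z(\theta),E(\theta))$ of \eqref{eq:inner}, with $\tau=\tau_0+\theta$ and $-T\le\theta\le0$, such that
\begin{equation}\label{eq:bvp}
z(0)=z_0,\qquad z^{-2}E=e(z)\quad\text{at }\theta=-T .
\end{equation}
For $\eps=0$ we also allow $T=\infty$, with $e=0$.

\begin{lemma}\label{lem:bvp}
Let $\kappa$ be large, depending on $c_0$. Then \eqref{eq:bvp} has a unique solution with $|z'-1|,|E|\le\rho/4$. It satisfies
\begin{equation}\label{eq:Ebound}
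|z(\theta)|\asymp\ell+|\theta|,\qquad E(\theta)=\OO\left((\ell+|\theta|)^{-1}\right),
\end{equation}
and it depends holomorphically on $(z_0,\tau_0,\mu)$ if $e$ does.

Consider two such problems with the same $z_0,\tau_0,\mu$ and $T<\infty$, but possibly different $e$, one with parameter $\eps$ and one with parameter $0$. Then their functions $E$ differ by $\OO\left((\ell+T)^{-1}+(\eps(\ell+T))^{1/M}\right)$.
\end{lemma}

\begin{proof}
Consider continuous pairs $(v,E)$ on $[-T,0]$ of supremum norm less than $\rho$, and put $z(\theta)=z_0+\theta+\int_0^\theta v$. Since $\rho<1/8$, we have
\[
\tfrac12(\ell+|\theta|)\le|z(\theta)|\le2(\ell+|\theta|),\qquad |\eps z|<2r,\qquad \arg z\in(-5\pi/4,-\pi/4).
\]
The solutions we seek are the fixed points of the map $\FF(v,E)=(\tilde v,\tilde E)$, where
\begin{align*}
\tilde E(\theta)&=z(\theta)^2\left(e(z(-T))+\int_{-T}^\theta z^{-4}B(w,1/z,E,\tau_0+\theta',\mu)\,d\theta'\right),\\
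\tilde v(\theta)&=A(w,1/z,\tilde E,\tau_0+\theta,\mu).
\end{align*}
By Lemma~\ref{lem:form}, $\tilde E$ and then $\tilde v$ are $\OO((\ell+|\theta|)^{-1})$. For large $\kappa$, therefore, $\FF$ maps the ball of radius $\rho$ holomorphically into the ball of radius $\rho/4$. By Cauchy's inequality it has Lipschitz constant at most $1/3$ on the closure of the smaller ball. This gives existence, uniqueness, holomorphic dependence and \eqref{eq:Ebound}.

Changing $e$ changes $\FF$ by $\OO((\ell+T)^{-1})$, and replacing $w$ by $0$ changes it by $\OO(\sup|w|)$. The fixed point moves by at most $3/2$ times the change in $\FF$.
\end{proof}

Take $\eps=0$ and $T=\infty$, and let $E^u_0(z_0,\tau_0)$ be the value $E(0)$. Define $E^s_0$ in the same way from forward trajectories. The difference of the inner Hamiltonian at these two points is
\begin{equation}\label{eq:psi}
\psi(z,\tau)=z^{-2}\left(J(0,1/z,E_0^u,\tau,\mu)-J(0,1/z,E_0^s,\tau,\mu)\right).
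\end{equation}
It is holomorphic in $\mu$ and vanishes for $\mu=0$. By uniqueness and \eqref{eq:Ebound}, its values for large $|z|$ do not depend on our choices of $\mu_0$, $\rho$ and $\kappa$.

\subsection{The invariant manifolds along a path}

Take a smooth even function which is positive on $(-a+r,a-r)$ and zero elsewhere, and let $\chi$ be a small positive multiple of it. The zeros of $p_0$ are isolated, so we can arrange that $|\chi'|\le1/10$ and that $p_0$ has no zeros on the path
\[
u(s)=\chi(\eps s)+i\eps s,\qquad |s|\le L:=a/\eps-\kappa .
\]
The path crosses the real axis at $u_0=\chi(0)$ and is vertical near its ends. Put $d(s)=a/\eps-|s|\ge\kappa$. By \eqref{eq:holw}, on the path
\begin{equation}\label{eq:size}
N(\gamma(u))\asymp|p_0(u)|\asymp\frac1{\eps d}.
\end{equation}

\begin{proposition}\label{prop:graphs}
For $u$ in a neighbourhood of the path, which contains a fixed neighbourhood of $u_0$, the manifolds $W^u$ and $W^s$ contain graphs
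\[
x=q_0(u),\qquad y=p_0(u)\left(1+S^{u,s}(u,\tau)\right).
\]
The functions $S^{u,s}$ are holomorphic in $(u,\tau,\mu)$, commute with complex conjugation, and are $\OO(1/d)$. Let $\HH^{u,s}(u,\tau)$ be the values of $\HH$ on the graphs. Then, for $\kappa\le\ell\le\eps^{-1/2}$,
\begin{equation}\label{eq:match}
\eps^2(\HH^u-\HH^s)(ia-i\eps\ell,\tau)=\psi(-i\ell,\tau)+\OO\left(\eps^{1/(2M)}\right).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Away from the singularities.} Fix a compact set $\KK\subset D^u$, symmetric about the real axis and free of zeros of $p_0$. Choose it so that its interior contains the disc $|\zeta+r|\le r/2$ and the part of the path with $|\Im u|\le a-r/8$. Choose $t_0$ so that $\gamma(u-t)$ lies in $|X|<\rho_0/2$ for all $u\in\KK$ and $t\ge t_0$.

For $y$ near $p_0(u)$, follow the solution through $(q_0(u),y,\tau)$ backwards for time $t_0$, and evaluate $X_--\phi$ at the endpoint. If $P=0$, this function of $y$ has a simple zero at $p_0(u)$, because the separatrix is transversal to the line $x=q_0(u)$. By Gronwall's inequality, $P$ changes the function by $\OO(\eps)$. Rouch\'e's theorem gives a unique zero in a fixed disc about $p_0(u)$. This zero is $p_0(u)+\OO(\eps)$, is holomorphic in $(u,\tau,\mu)$, and does not change if $t_0$ is increased. It defines the graph over $\KK$.

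\emph{Close to the singularities.} Apply Lemma~\ref{lem:bvp} with $T=r/\eps$ and $\kappa\le\ell\le r/(4\eps)$. For $e$ we take the value of $\eps^2H_0$ on the graph just constructed, at phase $\tau_0-T$. This function is $\OO(\eps^3)$, and it is defined on the required disc, which lies in $|\zeta+r|\le r/2$. The solution starts on $W^u$ and ends over $u=ia+\eps z_0$. Its endpoint defines the graph there, and $S^u=\OO(1/\ell)$ by \eqref{eq:Ebound}.

The two definitions agree near the part of the path with $r/8\le|\zeta|\le r/4$. Indeed, the backward orbit of a point of the first graph stays $\OO(\eps)$-close to $\gamma$. After time $r$ it is again on the first graph, so it is the solution of \eqref{eq:bvp}. Near $-ia$ we define the graph by conjugation.

\emph{Matching.} Let $z_0=-i\ell$ and $T=\eps^{-1/2}$. Restrict to $[-T,0]$ the solution just used and the solution defining $E_0^u$. By \eqref{eq:Ebound}, both restrictions solve problems \eqref{eq:bvp} with constant data $e=\OO((\ell+T)^{-3})$. By Lemma~\ref{lem:bvp}, their values $E(0)$ differ by $\OO(\eps^{1/(2M)})$. Since also $w=\OO(\eps^{1/(2M)})$, formula \eqref{eq:match} follows from \eqref{eq:inner} and \eqref{eq:psi}.
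\end{proof}

\subsection{The difference between the invariant manifolds}

Let $\vartheta=y\,dx-\eps\HH\,d\tau$. Each graph is a complex surface inside $W^u$ or $W^s$, so it is tangent to the vector field. This field lies in the kernel of $d\vartheta$. Hence the restrictions $\vartheta^{u,s}$ to the graphs are closed, and so are the restrictions to $W^{u,s}_\loc$.

On each graph, the loops $\{u=\mathrm{const}\}$ are homotopic to one another. The flow preserves $\oint\vartheta$, and it carries the loop $\{u=u_0\}$ into the local manifold, where it is homotopic to the periodic orbit. By \eqref{eq:action}, we conclude that
\begin{equation}\label{eq:mean}
\langle\HH^u\rangle=\langle\HH^s\rangle=\OO(\eps^2).
\end{equation}
In particular, $\vartheta^u-\vartheta^s$ has a primitive $\Delta(u,\tau)$ which is periodic in $\tau$. We normalize it by $\Delta(u_0,0)=0$. Let $\VV$ be the mean of $\HH_y$ over the segment joining the two graphs at fixed $(u,\tau)$. Then
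\begin{equation}\label{eq:dDelta}
\pa_u\Delta=p_0^2(S^u-S^s),\qquad \pa_\tau\Delta=-\eps(\HH^u-\HH^s)=-\eps\VV p_0(S^u-S^s).
\end{equation}
Therefore
\begin{equation}\label{eq:transport}
\eps\,\pa_u\Delta+\beta\,\pa_\tau\Delta=0,\qquad \beta=p_0/\VV .
\end{equation}

\begin{lemma}\label{lem:beta}
On the path, $\beta=1+\OO(1/d)$ and $\langle\beta\rangle=1-2\eps\mu g_3p_0+\OO(d^{-2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, \eqref{eq:size} and $S^{u,s}=\OO(1/d)$,
\begin{align*}
\HH^{u,s}/p_0^2&=S^{u,s}+\eps\mu(g_3p_0+\alpha/p_0)+\OO(d^{-2}),\\
\VV/p_0&=1+\tfrac12(S^u+S^s)+\eps\mu(3g_3p_0+\alpha/p_0)+\OO(d^{-2}).
\end{align*}
Thus $\VV/p_0=1+\OO(1/d)$ and $\beta=2-\VV/p_0+\OO(d^{-2})$. Eliminating $S^{u,s}$, we get
\[
\VV/p_0=1+2\eps\mu g_3p_0+\frac{\HH^u+\HH^s}{2p_0^2}+\OO(d^{-2}).
\]
Now take the mean, and use \eqref{eq:mean} and $\eps=\OO(1/d)$.
\end{proof}

From now on we regard $\Delta$ as a function of $(s,\tau)$, with $u=u(s)$. Equation \eqref{eq:transport} becomes
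\begin{equation}\label{eq:CR}
\pa_s\Delta+i\omega\,\pa_\tau\Delta=0,\qquad \omega=(1-i\chi'(\eps s))\beta .
\end{equation}
For real $\tau$ this is a perturbed Cauchy--Riemann equation on the cylinder $[-L,L]\times\TT$. For large $\kappa$ we have $1/2\le\Re\langle\omega\rangle\le2$. Since $\int_0^{|s|}d^{-2}\le1/d(s)$, Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:Omega}
\Omega(s):=\int_0^s\langle\omega\rangle\,ds'=\frac{u-u_0}{i\eps}+2i\mu g_3\left(q_0(u)-q_0(u_0)\right)+\OO(1/d).
\end{equation}

\begin{lemma}\label{lem:xi}
For large $\kappa$, equation \eqref{eq:CR} has a $C^1$ solution
\[
\xi=\tau-i\Omega(s)+c(s,\tau)\qquad\text{on }[-L,L]\times\RR,
\]
where $c$ is $2\pi$-periodic in $\tau$, and $c$, $\pa_sc$, $\pa_\tau c$ are $\OO(1/d)$. If $\mu$ is real, so is $\xi(0,\tau)$.
\end{lemma}

\begin{proof}
Put $\tilde\omega=\omega-\langle\omega\rangle$ and $j=\pa_\tau c$. The equation is $\pa_sc+i\langle\omega\rangle\pa_\tau c=-i\tilde\omega(1+j)$, and we solve it in the form
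\begin{equation}\label{eq:ck}
c^{[k]}(s)=-i\int_{L\operatorname{sgn}k}^se^{k(\Omega(s)-\Omega(s'))}\left(\tilde\omega(1+j)\right)^{[k]}(s')\,ds',\qquad j^{[k]}=ikc^{[k]},
\end{equation}
where $\operatorname{sgn}0=0$. We use the norm $\|j\|=\sum_k\sup_sd(s)|j^{[k]}(s)|$. It satisfies $\|\tilde\omega j\|\le\|\tilde\omega\|\|j\|/\kappa$. Also $\|\tilde\omega\|=\OO(1)$, because $\tilde\omega=\OO(1/d)$ on $\TT_\sigma$.

For $k\ne0$ the exponential in \eqref{eq:ck} has modulus at most $e^{-|k||s-s'|/2}$. Moreover, $d(s)\le(1+|s-s'|)d(s')$ and $|k|\int_0^\infty e^{-|k|t/2}(1+t)\,dt\le6$. So \eqref{eq:ck} is an affine equation for $j$, with constant term of norm at most $6\|\tilde\omega\|$ and linear part of norm at most $6\|\tilde\omega\|/\kappa$. For large $\kappa$ it has a unique solution, and $\|j\|=\OO(1)$.

For $k=0$ the integrand is $\langle\tilde\omega j\rangle=\OO(d^{-2})$, so $c^{[0]}=\OO(1/d)$. The equation then gives the continuity of $\pa_sc$ and its bound. If $\mu$ is real, then $\omega(-s,\tau)=\overline{\omega(s,\tau)}$, and uniqueness gives $c(-s,\tau)=\overline{c(s,\tau)}$.
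\end{proof}

\subsection{The Stokes constant and the area of the lobes}\label{sec:end}

Fix $\kappa$ so large that all of the above holds, that $|c|\le1$, and that $d\xi$ differs from $d\tau-i\,ds$ by less than $1/2$ in norm. Then $\xi$ embeds the convex strip $[-L,L]\times\RR$ in $\CC$. Its image contains the horizontal strip
\[
-\Re\Omega(L)+1<\Im\xi<-\Re\Omega(-L)-1 .
\]
Both $\Delta$ and $\xi$ solve \eqref{eq:CR}, so $d\Delta$ is a multiple of $d\xi$. Hence $\Delta=\Upsilon(\xi)$, where $\Upsilon$ is holomorphic and $2\pi$-periodic. In the horizontal strip,
\[
\Upsilon(\xi)=\sum_k\Upsilon^{[k]}e^{ik\xi},\qquad \Upsilon^{[k]}=\frac1{2\pi ik}\int_0^{2\pi}e^{-ik\xi}\,\pa_\tau\Delta\,d\tau\quad(k\ne0).
\]
By Cauchy's theorem the integral may be taken at any $s\in[-L,L]$. We have $\pa_\tau\Delta=\OO(1/\eps)$ by \eqref{eq:dDelta} and \eqref{eq:size}. Choosing $s=\pm L$, we obtain
\begin{equation}\label{eq:coef}
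\Upsilon^{[\pm k]}=\OO\left(\eps^{-1}e^{-k(|\Re\Omega(\pm L)|-1)}\right),\qquad k\ge1 .
\end{equation}

\subsubsection{The first harmonic}

Let $\kappa\le\ell\le|\ln\eps|$ and $s=a/\eps-\ell$, so that $u=ia-i\eps\ell$. Substituting \eqref{eq:q0} in \eqref{eq:Omega} gives
\begin{equation}\label{eq:split}
\Omega(s)=\Lambda+\Omega_0(\ell)+\OO(1/\ell),
\end{equation}
where $\Omega_0(\ell)=-\ell+i\mu b\ln(-i\ell)$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\frac a\eps+i\mu b\ln\eps-iC(\mu)+i\left(\frac{u_0}\eps-2\mu g_3q_0(u_0)\right).
\end{equation}
In particular $\Omega(L)=\Lambda+\OO(1)$. By \eqref{eq:coef}, the normalized coefficient
\[
Z_\eps=\eps\,e^{\Lambda}\,\Upsilon^{[1]}
\]
is bounded.

Now let $\ell\ge\kappa+6$, and put $m=\Re(\Omega(L)-\Omega(s))$. Then $3\le(\ell-\kappa)/2\le m\le2\ell$ and $m=-\Re\Omega_0(\ell)+\OO(1)$. We sum the series for $\Upsilon$ at $\xi(s,\tau)$. By \eqref{eq:coef}, the terms with $k\ge2$ contribute $\OO(\eps^{-1}e^{-2m})$, and those with $k<0$ contribute $\OO(\eps^{-1}e^{-L/2})$. By \eqref{eq:split} and $c=\OO(1/\ell)$, it follows that
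\[
\eps\left(\Delta(s,\tau)-\Upsilon^{[0]}\right)=Z_\eps e^{i\tau+\Omega_0(\ell)}\left(1+\OO(1/\ell)\right)+\OO\left(e^{-2m}+e^{-L/2}\right).
\]
Taking the first Fourier coefficient, we get $\eps e^{-\Omega_0(\ell)}\Delta^{[1]}(s)=Z_\eps+\OO(1/\ell)$. On the other hand, \eqref{eq:dDelta} and \eqref{eq:match} give $\eps\Delta^{[1]}(s)=i\psi^{[1]}(-i\ell)+\OO(\eps^{1/(2M)})$. So the quantity $\Theta_\ell=ie^{-\Omega_0(\ell)}\psi^{[1]}(-i\ell)$, which does not depend on $\eps$, satisfies
\begin{equation}\label{eq:key}
Z_\eps-\Theta_\ell=\OO\left(\frac1\ell+\eps^{1/(2M)}e^{2\ell}\right),\qquad \kappa+6\le\ell\le|\ln\eps| .
\end{equation}

We use \eqref{eq:key} twice. First, fix $\ell$ and $\ell'$ and let $\eps\to0$. This gives $\Theta_\ell-\Theta_{\ell'}=\OO(1/\ell+1/\ell')$. Hence $\Theta_\ell$ converges as $\ell\to\infty$, with error $\OO(1/\ell)$, uniformly for $|\mu|<\mu_0$. The limit is holomorphic in $\mu$, vanishes at $\mu=0$, and does not depend on $\mu_0$, which was arbitrary. Thus
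\begin{equation}\label{eq:stokes}
\mu f(\mu)=\lim_{\ell\to\infty}\ i\,e^{\ell}(-i\ell)^{-i\mu b}\,\psi^{[1]}(-i\ell)
\end{equation}
defines an entire function $f$. Second, take $\ell=|\ln\eps|/(8M)$. This gives
\begin{equation}\label{eq:first}
\Upsilon^{[1]}=\eps^{-1}e^{-\Lambda}\left(\mu f(\mu)+\OO(1/|\ln\eps|)\right).
\end{equation}

\subsubsection{The lobes}

For $\mu=0$ the manifolds coincide, so let $\mu\ne0$ be real. Then $\xi(0,\cdot)$ is a diffeomorphism of the real circle, and $\Upsilon$ is real on $\RR$. Fix a real phase $\tau_0$, and let $u$ vary in a small fixed real interval around $u_0$.

By \eqref{eq:transport}, $\Delta$ is constant along the solutions of $d\tau/du=\beta/\eps$, where $\beta=1+\OO(\eps)$ is real. Follow the solution through $(u,\tau_0)$ to $u_0$. This gives $\Delta(u,\tau_0)=\Upsilon(\varphi(u))$, where $\varphi$ is a diffeomorphism onto an interval containing many periods. By \eqref{eq:dDelta}, $d\Delta$ on the section $\tau=\tau_0$ is the vertical distance between the invariant curves times $dx$. Intersection points therefore correspond to critical points of $\Upsilon$, and transversal ones to nondegenerate critical points. The area of a lobe is the difference between two consecutive critical values.

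Put $\Xi=\eps^{-1}e^{-2\Re\Lambda}$. By \eqref{eq:coef}, in the $C^2$ norm on the real line,
\[
\Upsilon(\varphi)=\Upsilon^{[0]}+2\Re\left(\Upsilon^{[1]}e^{i\varphi}\right)+\OO(\Xi).
\]
If $|\Upsilon^{[1]}|$ exceeds a large multiple of $\Xi$, there are exactly two critical points in each period, both nondegenerate, and $\AAA=4|\Upsilon^{[1]}|+\OO(\Xi)$. By \eqref{eq:first}, this is the case for small $\eps$ when $f(\mu)\ne0$. Otherwise the whole oscillation of $\Upsilon$ is $\OO(\Xi)$, and the same formula for $\AAA$ holds. Finally, \eqref{eq:Lambda} gives
\[
\left|e^{-\Lambda}\right|=e^{-\frac a\eps+\mu\Im b\,\ln\eps}\left|e^{iC(\mu)}\right| .
\]
Together with \eqref{eq:first}, this proves Theorem~\ref{th:main}.\qed

\begin{remark}\label{rem:f0}
In the example of Section~\ref{sec:example}, the inner Hamiltonian before the shear is $I^2/2+\mu\eta I^3+2(1+\mu\sin\tau)z^{-2}$. The shear changes its value by a function of $(z,\tau)$, which cancels in $\psi$. Along the trajectories defining $E_0^{u,s}$ this Hamiltonian tends to zero, and its derivative is $2\mu z^{-2}\cos\tau$. For $\mu=0$ these trajectories are $z+\theta$. Hence
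\[
\psi^{[1]}(z)=\mu\int_\RR\frac{e^{i\theta}\,d\theta}{(z+\theta)^2}+\OO(\mu^2)=-2\pi\mu e^{-iz}+\OO(\mu^2).
\]
The limit \eqref{eq:stokes} is locally uniform in $\mu$, so it may be differentiated at $\mu=0$. This gives $f(0)=-2\pi i$.
\end{remark}

\end{document}
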